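\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{de}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\Pp}{\mathfrak{P}}

\title{Ellis enveloping semigroup and the recognition of model sets among point patterns of a Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a repetitive Delone set is a model set whose window has finitely many germs if and only if its Ellis semigroup contains no infinite set of pairwise noncommuting elements. The Meyer property is not assumed, and the main work is to derive it. We also show that a repetitive Delone set is a regular model set whenever its translates have finite VC dimension, whenever its hull is tame with countable fibers over the maximal equicontinuous factor, and whenever it is topologically conjugate to a Euclidean model set with convex or semialgebraic window.
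\end{abstract}

\section*{Introduction}

A \textit{model set} is obtained by selecting the points of a higher dimensional lattice that lie in a strip, and projecting them to $\R^d$. Model sets are the standard description of quasicrystals. The lattice and the strip are not visible in the resulting pattern, so it is a basic problem to decide from the pattern alone whether they exist.

The classical answers use the dynamical system $(\X,\R^d)$ on the \textit{hull} of the pattern. A repetitive pattern with the \textit{Meyer property} is a model set exactly when this system is almost automorphic (Baake, Lenz and Moody \cite{BLM}, Lee and Moody \cite{LM}, Aujogue \cite{Auj2}). The Meyer property is an arithmetic hypothesis, and it cannot be deleted from this statement: Kellendonk and Sadun \cite{KS2} found a model set that is topologically conjugate to a pattern without it. In the positive direction, they proved that the property survives every conjugacy when the window is polyhedral and the internal space is Euclidean up to a finite group.

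A finer invariant is the \textit{Ellis enveloping semigroup} $E(\X,\R^d)$. It is commutative only for periodic crystals (see Kellendonk and Lenz \cite{KL}). Aujogue \cite{Auj} computed it for model sets with an almost canonical polytopal window. He found that it embeds in the product of a torus with a finite semigroup, and that the system is \textit{tame}. He also observed that a tame pattern is a model set, provided that it has the Meyer property. Such a model set is regular, by the later work of Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO}. See \cite{ABKL} for a survey, and Kellendonk and Yassawi \cite{KY} for recent work on how much the semigroup remembers.

In this work we prove the converse of Aujogue's computation, among all repetitive patterns. We show that \textit{$E(\X,\R^d)$ has no infinite set of pairwise noncommuting elements if and only if the pattern is a model set whose window has only finitely many local shapes}. An abstract algebraic property of the semigroup thus produces the lattice and restricts the window. A convex window, for instance, must be a polytope. The obstacle is the Meyer property, and we obtain it in three more general situations:
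\begin{itemize}
\item the internal system of the pattern is tame, as happens when its translates have finite VC dimension (Theorem \ref{theo:internal});
\item the hull is tame and has countable fibers over its maximal equicontinuous factor (Theorem \ref{theo:countable});
\item the hull is conjugate to that of a Euclidean model set with convex or semialgebraic window (Theorem \ref{theo:conjugacy}).
\end{itemize}
In each case the pattern is a regular model set. The last statement carries the stability of the Meyer property found in \cite{KS2} over to curved windows. We have not been able to remove the countability hypothesis from the second statement.

\section*{The contents of the paper}

Sections 1 and 2 collect what we need about patterns and Ellis semigroups. The elements of a tame Ellis semigroup are maps of the first Baire class, so two of them that agree on a dense set agree generically. This principle, familiar from the structure theory of tame systems \cite{Gl}, is used throughout. In Section 3 it gives a short proof of the result on the internal system.

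Section 4 contains our criterion for the Meyer property. It concerns pairs of distinct patterns with the same image in the maximal equicontinuous factor. We show that if an almost automorphic pattern is not a Meyer set, then some such pair is \textit{widely recurrent}: it returns close to itself along vectors that do not stay near any hyperplane. In Section 5 we exclude widely recurrent pairs, first for tame systems with countable fibers and then for convex and semialgebraic windows.

The main theorem is proved in Section 6. The commutation hypothesis bounds the size of a minimal ideal, which makes the system tame with finite fibers, so the pattern is a model set. The minimal idempotents are then compared with the germs of the window. In Section 7 we describe Euclidean windows with finitely many germs and give examples.

\section{Point patterns and associated dynamical systems}

\subsection{Repetitive patterns and their hulls}

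A \textit{pattern} is a uniformly discrete and relatively dense subset $\Lambda$ of $\R^d$, that is, a Delone set. It is \textit{repetitive} if, for every ball $B$, the vectors $t$ with $(\Lambda-t)\cap B=\Lambda\cap B$ form a relatively dense set. A repetitive pattern has finite local complexity, so $\Lambda-\Lambda$ has only finitely many points in each ball. It is a \textit{Meyer set} if $\Lambda-\Lambda\subset\Lambda+F$ for some finite set $F$.

Two patterns are close when they agree on a large ball after a small translation. The \textit{hull} $\X$ of a repetitive pattern $\Lambda$ is the closure of its set of translates. It is a compact metrizable space on which $\R^d$ acts minimally by $tx:=x-t$, and all its elements have the same difference set. The \textit{transversal} $\Xi$, formed by the elements of $\X$ that contain $0$, is compact and totally disconnected.

We write $\pi:\X\to K$ for the maximal equicontinuous factor. Here $K$ is a compact metrizable Abelian group and $\pi(tx)=\pi(x)+\iota(t)$, where $\iota:\R^d\to K$ is a continuous morphism with dense range. The hull is \textit{almost automorphic} if some fiber of $\pi$ is a single point. Such fibers then lie over a dense $G_\delta$ subset of $K$.

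\subsection{Model sets}

A \textit{cut and project scheme} consists of a second countable locally compact Abelian group $\Hh$ and a lattice $\Sigma=\{(\gamma^*,\gamma)\mid\gamma\in\Gamma\}$ in $\Hh\times\R^d$, which projects injectively onto $\Gamma\subset\R^d$ and densely into $\Hh$. It is \textit{Euclidean} if $\Hh=\R^n$. For $A\subset\Hh$ put $\Pp(A):=\{\gamma\in\Gamma\mid\gamma^*\in A\}$. This set is uniformly discrete when $A$ is compact.

A \textit{window} is a nonempty compact set $W\subset\Hh$ that is the closure of its interior $W^\circ$ and is invariant under no nonzero translation. A point $z\in\Hh$ is \textit{nonsingular} if $z+\Gamma^*$ misses $\partial W$. Such points form a residual set. The corresponding patterns $\Pp(W-z)$ are repetitive and have a common hull, whose elements are called \textit{model sets}. They are \textit{regular} if $\partial W$ has Haar measure zero.

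\begin{theo}[\cite{Sch}]\label{theo:param}
The hull of a model set is almost automorphic, with $K=(\Hh\times\R^d)/\Sigma$ and $\iota(t)=[0,t]$. Each pattern $x$ in the fiber $\X_z:=\pi^{-1}([-z,0])$ satisfies
\[
\Pp(W^\circ-z)\subset x\subset\Pp(W-z).
\]
If the model set is regular, then $\pi$ is one-to-one above a set of full Haar measure.
\end{theo}

Note that $\X_z-\gamma=\X_{z+\gamma^*}$ for $\gamma\in\Gamma$, and that every fiber is a translate of some $\X_z$.

\begin{theo}[\cite{BLM}]\label{theo:BLM}
Let $\Lambda$ be a repetitive Meyer set. If $\pi$ is one-to-one above a set of full Haar measure, then $\Lambda$ is a regular model set.
\end{theo}

\section{Ellis semigroups of dynamical systems}

\subsection{Minimal ideals}

Let an Abelian group $T$ act on a compact metric space $Z$. The \textit{Ellis semigroup} $E(Z,T)$ is the closure of $T$ in $Z^Z$, with composition as product. We write its action on the left. Its elements commute with $T$. For a hull we abbreviate $E(\X,\R^d)$ to $E$. There is a continuous morphism $\pi^*:E\to K$ with $\pi(px)=\pi(x)+\pi^*(p)$.

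Fix a minimal left ideal $I$ of $E$, and let $J$ be its set of idempotents. The following facts are standard \cite{Aus}.
\begin{itemize}
\item We have $pv=p$ for $p\in I$ and $v\in J$, and $I$ is the disjoint union of the isomorphic groups $vI$, $v\in J$.
\item For every $x\in\X$ we have $Ix=\X$, and $vx=x$ for some $v\in J$.
\item A tuple of points that are all fixed by the same $v\in J$ has a minimal orbit closure.
\end{itemize}

Suppose that $\X$ is almost automorphic. Put
\[
\mathcal R:=\{(x,x')\in\X^2\mid\pi(x)=\pi(x')\},
\]
and let $\Delta$ be the diagonal. A closed invariant nonempty subset of $\mathcal R$ maps onto $K$, so it contains a pair lying over a one-point fiber. Hence \textit{every orbit closure in $\mathcal R$ meets $\Delta$}, and every minimal subset of $\mathcal R$ lies in $\Delta$.

It follows that each $v\in J$ maps the whole fiber over $k\in K$ to one point of that fiber, which we denote by $v(k)$. By the second fact above,
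\begin{equation}\label{fiber}
\pi^{-1}(k)=\{v(k)\mid v\in J\}.
\end{equation}

\subsection{The tame property}

\begin{theo}[\cite{Ros,BFT,GM,GMU}]\label{theo:tame}
The following conditions are equivalent, and $(Z,T)$ is called tame when they hold:
\begin{itemize}
\item[(1)] $E(Z,T)$ has cardinality at most $2^{\aleph_0}$;
\item[(2)] every sequence in $T$ has a subsequence that converges pointwise on $Z$;
\item[(3)] every element of $E(Z,T)$ is of the first Baire class.
\end{itemize}
In this case $E(Z,T)$ is sequentially compact.
\end{theo}

By (2), tameness passes to subsystems and to finite products.

\begin{theo}[\cite{Hu,KeLi,Gl,FGJO}]\label{theo:regular}
A tame minimal action of an Abelian group on a compact metric space is almost automorphic, and the map onto its maximal equicontinuous factor is one-to-one above a set of full Haar measure.
\end{theo}

For $p,q\in E(Z,T)$ we write $p\equiv q$ if $p$ and $q$ agree on a residual subset of $Z$.

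\begin{lem}\label{lem:generic}
Let $(Z,T)$ be tame and let $y\in Z$ have a dense orbit.
\begin{itemize}
\item[(a)] If $py=qy$ then $p\equiv q$.
\item[(b)] Setting $py\sim qy$ when $p\equiv q$ defines a closed equivalence relation on $Z$.
\item[(c)] If $s_n\to p$ and $s_n+t_n\to q$ pointwise, and $t_ny\to y$, then $p\equiv q$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The two maps agree on the orbit of $y$, hence at their common points of continuity. These form a residual set.

(b) Every point of $Z$ has the form $py$, so by (a) the relation is a well defined equivalence relation. Suppose that $p_n\equiv q_n$, $p_ny\to z$ and $q_ny\to z'$. Along a subsequence $p_n\to p$ and $q_n\to q$ pointwise. Then $p\equiv q$, so $z\sim z'$.

(c) We may assume that $t_n$ converges pointwise. Its limit fixes $y$, so by (a) we have $t_nz\to z$ for $z$ in a residual set. Fix $\eta>0$. The closed sets
\[
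Z_N:=\{z\mid \operatorname{dist}(s_nz,s_mz)\leqslant\eta\text{ for all }m,n\geqslant N\}
\]
cover $Z$, so the union of their interiors is dense. Let $z$ be interior to $Z_N$ with $t_nz\to z$. For $m\geqslant N$ and large $n$ we have $\operatorname{dist}((s_n+t_n)z,s_m(t_nz))\leqslant\eta$. Letting $n$ and then $m$ tend to infinity gives $\operatorname{dist}(qz,pz)\leqslant\eta$. Thus this inequality holds on a residual set, for every $\eta>0$.
\end{proof}

\section{The internal system of a repetitive pattern}

The internal system of a model set, studied in \cite{Auj}, can be defined without a cut and project scheme. Let $\Lambda$ be repetitive with $0\in\Lambda$. In this section $\Gamma$ denotes the countable group generated by $\Lambda$. Let $Z$ be the closure of $\{\Lambda-\gamma\mid\gamma\in\Gamma\}$ in $\{0,1\}^\Gamma$. It consists of the elements of $\X$ contained in $\Gamma$, together with possibly the empty set. We call $(Z,\Gamma)$ the \textit{internal system} of $\Lambda$.

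A finite set $A$ is \textit{shattered} if each of its subsets has the form $A\cap(\Lambda-t)$. The \textit{VC dimension} of $\Lambda$ is the supremum of the sizes of shattered sets. If it is finite, then by Rosenthal's theorem \cite{Ros} every sequence of coordinate functions on $Z$ has a pointwise convergent subsequence. A diagonal argument then shows that the internal system is tame. For the related structure of sets of bounded VC dimension in finite groups, see Conant, Pillay and Terry \cite{CPT}.

\begin{theo}\label{theo:internal}
A repetitive pattern with a tame internal system is a regular model set, and its hull is tame. In particular, every repetitive pattern of finite VC dimension is a regular model set.
\end{theo}

\begin{proof}
Let $B_k$ be the set of $\gamma\in\Lambda$ such that $\Lambda-\gamma$ and $\Lambda$ agree on the ball of radius $k$ about $0$. Let $(F_k)$ be an increasing sequence of finite sets with union $\Gamma$. We claim that $B_k+\Lambda\subset\Lambda+F_k$ for some $k$.

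Otherwise choose $\gamma_k\in B_k$ with $\gamma_k+\Lambda\not\subset\Lambda+F_k$. Along a subsequence, $\gamma_k$ converges pointwise on $Z$ to a map that fixes $\Lambda$. By Lemma \ref{lem:generic}(a) this map is the identity on a residual set. So the closed sets
\[
\{x\in Z\mid \gamma_k\in x\text{ for all }k\geqslant N\text{ in the subsequence}\},\qquad N\geqslant1,
\]
cover a residual part of the clopen set $\{x\in Z\mid0\in x\}$. One of them therefore contains a nonempty open subset $O$ of that clopen set.

By repetitivity, $B:=\{b\in\Lambda\mid\Lambda-b\in O\}$ is relatively dense. By finite local complexity, $\Lambda\subset B+F$ for some finite $F\subset\Gamma$. For large $k$ in the subsequence we have $\gamma_k+B\subset\Lambda$, and so $\gamma_k+\Lambda\subset\Lambda+F\subset\Lambda+F_k$. This contradiction proves the claim.

Finitely many translates of $B_k$ cover $\Lambda$, so $\Lambda+\Lambda\subset\Lambda+F'$ with $F'$ finite. For $a\in\Lambda$ choose $a'\in\Lambda$ within bounded distance of $-a$. The sums $a+a'$ lie in a bounded part of $\Lambda+F'$, which is a finite set $F''$. Hence $-\Lambda\subset\Lambda-F''$ and $\Lambda-\Lambda\subset\Lambda+F'-F''$. Thus $\Lambda$ is a Meyer set.

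Now let $(t_n)$ be a sequence in $\R^d$, and write $t_n=\gamma_n+s_n$ with $\gamma_n\in\Lambda$ and $s_n$ bounded. Pass to a subsequence along which $s_n$ converges and $\gamma_n$ converges pointwise on $Z$. For $x\in\Xi$ the patterns $x-\gamma_n$ lie in $\Lambda-\Lambda-\Lambda$, which meets each ball in a finite set. They are therefore eventually constant on each ball, and converge in $\X$. Every element of $\X$ is a translate of an element of $\Xi$, so the hull is tame. Theorems \ref{theo:regular} and \ref{theo:BLM} complete the proof.
\end{proof}

Repetitivity is needed. The pattern $\{-n\mid n\geqslant0\}\cup\{\sqrt2\,n\mid n\geqslant0\}$ has finite local complexity and finite VC dimension, but it is not a Meyer set.

\section{A recurrence criterion for the Meyer property}

A \textit{slab of width $w$} is the set of points of $\R^d$ within Euclidean distance $w$ of an affine hyperplane. For a point $y$ and a subset $O$ of a dynamical system, put $N(y,O):=\{t\mid ty\in O\}$.

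\begin{de}
A singular pair is an element of $\mathcal R\setminus\Delta$. A pair $y\in\X^2$ is widely recurrent if, for every neighborhood $O$ of $y$, the set $N(y,O)$ is contained in no slab.
\end{de}

\begin{theo}\label{theo:criterion}
Let $\Lambda$ be a repetitive pattern with almost automorphic hull. If no singular pair is widely recurrent, then $\Lambda$ is a Meyer set.
\end{theo}

The proof occupies the rest of this section. We compare the patterns of the hull with a lattice, and measure the discrepancy by a continuous function $g$. The heart of the proof is Step 2, where we show that $g$ has only finitely many different jumps across singular pairs.

\paragraph{Step 1: A cross section.}
The use of eigenvalues to build a cross section comes from \cite{KS1}. Each character of $K$ restricts along $\iota$ to a character of $\R^d$, given by a frequency. These frequencies span $\R^d$. Otherwise a whole line would act trivially on $K$, and a pattern alone in its fiber would be invariant under that line.

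Choose $d$ independent frequencies. After a linear change of coordinates, they give a continuous morphism $\chi:K\to\R^d/\Z^d$ with $\chi(\iota(t))=t+\Z^d$. Put
\[
K_0:=\ker\chi,\qquad Y:=\pi^{-1}(K_0).
\]
The group $\iota(\Z^d)$ is dense in $K_0$. The set $Y$ is compact and $\Z^d$-invariant, and it contains a translate of every element of $\X$. In particular the one-point fibers lie over a dense $G_\delta$ subset of $K_0$, and we may assume $\Lambda\in Y$.

Let $x\in Y$ and $a\in x$. A pattern $x'\in Y$ close to $x$ has a unique point $g(x')$ close to $a$, which depends continuously on $x'$. The map $x'\mapsto x'-g(x')\in\Xi$ is injective near $x$, because a translation between two elements of $Y$ belongs to $\Z^d$. Hence $Y$ is totally disconnected. Using a finite clopen partition, we obtain a continuous map
\[
g:Y\longrightarrow\R^d\qquad\text{with }g(x)\in x\text{ for all }x\in Y.
\]
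For $\ell\in\Z^d$, the vector $\ell+g(\ell x)-g(x)$ is a difference of two points of $x$. It lies in the discrete set $\Lambda-\Lambda$, so it is a locally constant function of $x$.

For a pair $r=(x,x')\in Y^2$ put $\delta(r):=g(x)-g(x')$. Then $\delta(\ell r)-\delta(r)$ is locally constant in $r$, and so the sets
\[
D_m:=\{\delta(\ell r)-\delta(r)\mid r\in Y^2,\ |\ell|\leqslant m\}
\]
are finite. Here $|\cdot|$ is the maximum norm. Let $R:=\mathcal R\cap Y^2$. As in Section 2, every $\Z^d$-orbit closure in $R$ meets $\Delta$.

\paragraph{Step 2: The set $\delta(R)$ is finite.}
We assume that it is infinite and construct a widely recurrent singular pair. For $M\geqslant1$ put
\[
O_M:=\{r\in R\mid\delta(\ell r)=\delta(r)\text{ for all }|\ell|\leqslant M\}.
\]
This is a clopen subset of $R$ containing $R\cap\Delta$. Since every orbit closure meets $\Delta$, the function $\delta$ vanishes on $\bigcap_MO_M$. By compactness,
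\[
\varepsilon(M):=\max_{O_M}|\delta|\longrightarrow0.
\]
For the same reasons there is an integer $\rho(M)$ such that each $r\in R$ has a translate $\ell r\in O_M$ with $|\ell|\leqslant\rho(M)$.

Let $C_M$ be the set of $r\in R$ for which there are $\ell,\ell'\in\Z^d$ with
\[
|\ell|,|\ell'|\leqslant\rho(M)+1,\qquad \ell r,\ \ell'r\in O_M,\qquad\delta(\ell r)\neq\delta(\ell'r).
\]
It is clopen and disjoint from $\Delta$. We call $n\in\Z^d$ an \textit{$M$-wall} of $r$ if $nr\in C_M$.

Given $r$ and $M$, choose for each $n\in\Z^d$ a site $\ell(n)$ with $|\ell(n)-n|\leqslant\rho(M)$ and $\ell(n)r\in O_M$. Put $a(n):=\delta(\ell(n)r)$. The definitions give two properties:
\begin{itemize}
\item[(i)] if $n$ is not an $M$-wall and $|n'-n|\leqslant1$, then $a(n')=a(n)$;
\item[(ii)] if $n_0r\in O_{M'}$ and $|n-n_0|\leqslant M'-\rho(M)$, then $a(n)=\delta(n_0r)$.
\end{itemize}

\begin{lem}\label{lem:walls}
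Every $C_M$ is nonempty. Moreover, for all positive integers $M$ and $w$ there are $M'$ and $s$ such that, for each $r\in C_{M'}$, the $M$-walls $n$ of $r$ with $|n|\leqslant s$ are not contained in a slab of width $w$.
\end{lem}

\begin{proof}
Suppose that $C_M$ is empty, and let $r\in R$. By (i) the function $a$ is constant. By (ii) its value is bounded by $\varepsilon(M')$ for all large $M'$, so it is zero. Thus $\delta(r)=\delta(r)-\delta(\ell(0)r)\in-D_{\rho(M)}$. This makes $\delta(R)$ finite, contrary to our assumption.

For the second statement put $b:=w+d$ and $m:=2b+1+2\rho(M)$. Choose $M'\geqslant m$ so large that every nonzero element of $D_m$ has norm greater than $2\varepsilon(M')$, and put $s:=\rho(M')+1+M'$. Let $r\in C_{M'}$. There are sites $n_1,n_2$ of norm at most $\rho(M')+1$, with $n_ir\in O_{M'}$ and
\begin{equation}\label{smalljump}
0<|\delta(n_1r)-\delta(n_2r)|\leqslant2\varepsilon(M').
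\end{equation}
Suppose that all $M$-walls of norm at most $s$ lie within distance $w$ of a hyperplane $A$, with unit normal $\nu$. Move each $n_i$ by at most $b$ along $\pm\nu$, to a point $p_i$ at distance at least $b$ from $A$.

Consider a segment that stays at distance at least $b$ from $A$, and within distance $2b$ of the segment $[n_1,n_2]$. Rounding its points to nearest lattice points gives a chain of neighboring sites of norm at most $s$. None of them is an $M$-wall, so by (i) the function $a$ is constant along the chain. By (ii), its value at the rounding of $p_i$ is $\delta(n_ir)$.

If $p_1$ and $p_2$ are on the same side of $A$, the segment $[p_1,p_2]$ gives $\delta(n_1r)=\delta(n_2r)$. Otherwise let $q$ be the point where $[p_1,p_2]$ meets $A$, and orient $\nu$ toward the side of $p_1$. Use the segments $[p_1,q+b\nu]$ and $[q-b\nu,p_2]$. They show that $\delta(n_1r)$ and $\delta(n_2r)$ are values of $a$ at two sites at distance at most $2b+1$. Their difference then lies in $D_m$. Both cases contradict (\ref{smalljump}).
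\end{proof}

Start with $M_0=1$. Given $M_k$ and $s_1,\dots,s_k$, apply the lemma to $M=M_k$ and $w=k+1+d(s_1+\dots+s_k)$, and call the resulting numbers $M_{k+1}$ and $s_{k+1}$. Let $U$ be the set of $r\in R$ for which there is a sequence $n_0=0,n_1,n_2,\dots$ in $\Z^d$ with
\[
n_kr\in C_{M_k}\quad\text{and}\quad|n_{k+1}-n_k|\leqslant s_{k+1}\qquad\text{for all }k\geqslant0.
\]
Every $M_{k+1}$-wall has an $M_k$-wall within distance $s_{k+1}$. Descending from an element of $C_{M_k}$, we see that finite sequences of this kind exist with any length. By compactness, $U$ is nonempty and closed. It lies in $C_{M_0}$, so it misses $\Delta$.

We claim that, for $r\in U$, the set $N(r,U)\subset\Z^d$ lies in no slab. Let $(n_k)$ be a sequence as above, and let $n'_k$ be any $M_k$-wall within distance $s_{k+1}$ of $n_{k+1}$. Descend from $n'_k$ through walls $n'_{k-1},\dots,n'_0$. The sequence $n'_0,\dots,n'_k,n_{k+1},n_{k+2},\dots$ shows that $n'_0r\in U$, and $|n'_0-n'_k|\leqslant s_1+\dots+s_k$. If $N(r,U)$ lay in a slab of width $k$, all these walls $n'_k$ would lie in a slab of width $k+d(s_1+\dots+s_k)$. This contradicts the choice of $M_{k+1}$, and proves the claim.

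By Zorn's lemma, choose $Z$ minimal among the closed $\Z^d$-invariant subsets of $R$ that meet the compact set $U$. Every point of $Z\cap U$ then has a dense orbit in $Z$. Fix $y\in Z\cap U$ and an open neighborhood $O$ of $y$. By compactness, finitely many translates of $O$ cover $Z\cap U$. So $N(y,U)$ lies within bounded distance of $N(y,O)$, and $N(y,O)$ lies in no slab. Thus $y$ is a widely recurrent singular pair, which is the desired contradiction.

\paragraph{Step 3: A uniform bound on the displacements.}
We show that the number of values of the function $x\mapsto g(\ell x)-g(x)$ on $Y$ is bounded independently of $\ell$.

Put $\Phi:=\delta(R)$. Choose $c>0$ such that every nonzero element of the finite set $D_1+\Phi-\Phi$ has norm greater than $2c$. Since $0\in D_1$, distinct elements of $\Phi$ are more than $2c$ apart. For $h\in K_0$ let
\[
R_h:=\{(x,x')\in Y^2\mid\pi(x')=\pi(x)+h\}.
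\]
By compactness there is a neighborhood $\Theta$ of $0$ in $K_0$ such that $\delta(R_h)$ lies within distance $c$ of $\Phi$ for all $h\in\Theta$. On such a set $R_h$ we can write uniquely $\delta=\phi+\beta$, with $\phi$ taking values in $\Phi$ and $|\beta|\leqslant c$. Both functions are continuous.

For $|\ell|\leqslant1$, the vector $\beta(\ell r)-\beta(r)$ lies in $D_1+\Phi-\Phi$ and has norm at most $2c$. It is therefore zero, and $\beta$ is invariant. There is $k\in K_0$ such that the fibers over $k$ and $k+h$ are both single points, and every orbit closure in $R_h$ contains the corresponding pair. Hence $\beta$ is constant on $R_h$.

Consequently, if $r=(x,x')\in Y^2$ and $\pi(x')-\pi(x)\in\Theta$, then for every $\ell\in\Z^d$
\[
\bigl(g(\ell x)-g(x)\bigr)-\bigl(g(\ell x')-g(x')\bigr)=\delta(\ell r)-\delta(r)\in\Phi-\Phi.
\]
Finitely many translates of $\Theta$ cover $K_0$, and the bound follows.

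\paragraph{Step 4: The Meyer property.}
Each point of $\Lambda$ is within bounded distance of a point $\ell+g(\ell\Lambda)\in\Lambda$. By finite local complexity there is a finite set $F$ with
\[
\Lambda-\Lambda\subset\{\ell+g(\ell x)-g(x)\mid\ell\in\Z^d,\ x\in Y\}+F.
\]
Since $g$ is bounded, Step 3 shows that $\Lambda-\Lambda$ has a bounded number of points in each unit ball.

This implies the Meyer property by an argument of Lagarias \cite{Lag}, in the form given by Lev and Olevskii \cite{LO}, which we recall. Translate $\Lambda$ so that it contains $0$, and let $a,b\in\Lambda$. Move the pair $(a,b)$ rigidly to $(a-b,0)$ by steps of length at most $1$. Follow it at bounded distance by pairs $(a_i,b_i)\in\Lambda^2$, beginning with $(a,b)$ and ending with a pair $(a_m,0)$. The differences $a_i-b_i$ stay within bounded distance of $a-b$, so they take a bounded number of values. Consecutive ones differ by elements of a fixed finite set. After erasing loops, $(a-b)-a_m$ is a sum of a bounded number of elements of that set. This completes the proof of Theorem \ref{theo:criterion}.\hfill$\square$

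\section{Patterns that satisfy the criterion}

Both results of this section use the following remark.

\begin{lem}\label{lem:span}
Let $S\subset\R^d$ lie in no slab, and let $\theta:S\to\R^n$ be bounded. Then the linear span of the vectors $(\theta(t),t)$, $t\in S$, contains $\{0\}\times\R^d$.
\end{lem}

\begin{proof}
Otherwise some vector $(b,a)$ with $a\neq0$ is orthogonal to the span. Then $\langle a,t\rangle=-\langle b,\theta(t)\rangle$ is bounded on $S$.
\end{proof}

\subsection{Tame hulls with countable fibers}

\begin{theo}\label{theo:countable}
Let $\Lambda$ be a repetitive pattern whose hull is tame. If every fiber of $\pi$ is countable, then $\Lambda$ is a regular model set.
\end{theo}

\begin{proof}
By Theorems \ref{theo:regular}, \ref{theo:criterion} and \ref{theo:BLM}, it suffices to show that no singular pair $y$ is widely recurrent. Suppose that $y$ is. Let $Z\subset\mathcal R$ be its orbit closure, which is a tame system, and write $\pi:Z\to K$ for the map induced by either coordinate. We will show that the orbit of $y$ stays away from $\Delta$ on a relatively dense set of times.

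Let $\sim$ be the relation of Lemma \ref{lem:generic}. No point of $\Delta$ is equivalent to $y$. Indeed, if $py\in\Delta$, then $p$ maps the dense orbit of $y$ into $\Delta$, and hence maps all its points of continuity into $\Delta$. If also $p\equiv\mathrm{id}$, then $\Delta$ contains a residual subset of $Z$. Since $\Delta$ is closed it then contains $y$, which is false.

The fiber $F:=\{z\in Z\mid\pi(z)=\pi(y)\}$ is countable and compact. So $F/\!\sim$ is a countable compact Hausdorff space, and has a basis of clopen sets. We can therefore split $F$ into two disjoint closed sets $F_1$ and $F_2$, each a union of equivalence classes of $F$, with $y\in F_1$ and $F_1\cap\Delta=\emptyset$. Choose open subsets $O_1\supset F_1$ and $O_2\supset F_2$ of $Z$ with disjoint closures, such that $\overline{O_1}$ misses $\Delta$.

There are neighborhoods $\Theta$ of $0$ in $K$ and $O$ of $y$ in $Z$ with the following property:
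\begin{equation}\label{nocross}
\text{if }t\in N(y,O)\text{ and }\iota(s),\iota(s+t)\in\Theta,\text{ then}\quad sy\in O_1\iff(s+t)y\in O_1.
\end{equation}
Otherwise we get sequences with $t_ny\to y$ and $\iota(s_n)\to0$, for which exactly one of $s_ny$ and $(s_n+t_n)y$ lies in $O_1$. Both points approach $F$, so the other one eventually lies in $O_2$. Along a subsequence $s_n\to p$ and $s_n+t_n\to q$ pointwise, and one of $py,qy$ lies in $F_1$ while the other lies in $F_2$. But $py\sim qy$ by Lemma \ref{lem:generic}(c), a contradiction.

Choose a continuous morphism $\psi:K\to\R^n/\Z^n$ and $\eta>0$ such that $k\in\Theta$ whenever $\psi(k)$ has a lift of norm less than $\eta$. Shrink $O$ so that, for each $t\in N(y,O)$, the point $\psi(\iota(t))$ has a lift $\theta(t)$ with $|\theta(t)|<\eta/(n+d)$. By Lemma \ref{lem:span} there are $t_1,\dots,t_m\in N(y,O)$, with $m\leqslant n+d$, such that each $v\in\R^d$ can be written
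\[
v=\sum_ic_it_i\qquad\text{with}\qquad\sum_ic_i\theta(t_i)=0.
\]
Join $0$ to $(\lfloor c_i\rfloor)_i$ by a path in $\Z^m$ that changes one coordinate by $\pm1$ at each step, and stays within maximum distance $1$ of the segment $[0,(c_i)_i]$. At each point $(j_i)_i$ of the path we have $|\sum j_i\theta(t_i)|<\eta$, and so $\iota(\sum j_it_i)\in\Theta$. Since $y\in O_1$, property (\ref{nocross}) shows step by step that $\sum j_it_i\in N(y,O_1)$. The last of these vectors is within distance $\sum|t_i|$ of $v$.

Thus $N(y,O_1)$ is relatively dense. On the other hand, $Z$ contains a point of the invariant set $\Delta$, which misses $\overline{O_1}$. So the complement of $N(y,O_1)$ contains arbitrarily large balls. This contradiction completes the proof.
\end{proof}

\subsection{Convex and semialgebraic windows}

The next result does not use tameness.

\begin{theo}\label{theo:conjugacy}
Let $\X$ be the hull of a Euclidean model set whose window is convex or semialgebraic. Then every repetitive pattern whose hull is topologically conjugate to $\X$ is a regular model set.
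\end{theo}

\begin{proof}
The boundary of $W\subset\R^n$ has measure zero, so $\pi$ is one-to-one above a set of full measure. This property and the hypotheses of Theorem \ref{theo:criterion} are invariant under conjugacy. By Theorem \ref{theo:BLM}, it suffices to show that $\X$ has no widely recurrent singular pair.

Suppose that $(x,x')$ is one. After a translation both patterns lie in some $\X_z$. Their symmetric difference $D$ is nonempty, and $z+D^*\subset\partial W$. For a nonempty finite set $A\subset D$ put
\[
S_A:=\{\gamma\in\Gamma\mid A+\gamma\subset D\}.
\]
If $(x-t,x'-t)$ is close to $(x,x')$, there are $\gamma,\gamma'\in\Gamma$ close to $t$ such that $x-\gamma$ agrees with $x$, and $x'-\gamma'$ agrees with $x'$, on a large ball. Both vectors lie in the uniformly discrete set $\Pp(W-W)$, so they are equal, and they belong to $S_A$. Hence $S_A$ lies in no slab.

We claim that the bounded set $S_A^*$ spans $\R^n$. By Lemma \ref{lem:span}, the lattice vectors $(\gamma^*,\gamma)$ with $\gamma\in S_A$ span a subspace $V\times\R^d$, where $V$ is the span of $S_A^*$. A subspace spanned by lattice vectors has a closed sum with the lattice, so $V+\Gamma^*$ is closed. It is also dense and a countable union of cosets of $V$. Therefore $V=\R^n$.

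Begin with $A=\{a\}$ for some $a\in D$, and repeatedly replace $A$ by $A\cup(A+\gamma)$ with $\gamma\in S_A$. By the claim, for every $k$ we obtain vectors $v_1,\dots,v_{nk}$ that form $k$ successive bases of $\R^n$, such that
\begin{equation}\label{cube}
z+a^*+\sum_i\epsilon_iv_i\in\partial W\qquad\text{for all }\epsilon\in\{0,1\}^{nk}.
\end{equation}

Suppose that $W$ is semialgebraic. Then $\partial W$ lies in the zero set of a nonzero polynomial, and we take $k$ to be its degree. Choose one vector in each of the $k$ bases. By (\ref{cube}), the mixed finite difference of the polynomial along these $k$ vectors is zero. Up to the factor $k!$, this difference is the value at these vectors of the symmetric $k$-linear form of the leading homogeneous part. That form is therefore zero, which is absurd.

Suppose that $W$ is convex. For each $\epsilon$, some nonzero linear form $\lambda$ attains its maximum over $W$ at the point (\ref{cube}). This forces $\epsilon_i=1$ when $\lambda(v_i)>0$, and $\epsilon_i=0$ when $\lambda(v_i)<0$. At least $k$ of the numbers $\lambda(v_i)$ are nonzero, so a given vector of signs of these numbers accounts for at most $2^{nk-k}$ choices of $\epsilon$. The sign vectors correspond to faces of an arrangement of $nk$ hyperplanes in $\R^n$, so there are $O(k^n)$ of them. Hence $2^{nk}=O(k^n2^{nk-k})$, which fails for large $k$.
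\end{proof}

\section{Main result on the Ellis semigroup}

\subsection{Minimal idempotents and germs of the window}

We say that a window $W$ has \textit{the same germ} at $z$ and $z'$ if $W-z$ and $W-z'$ coincide on a neighborhood of $0$ in $\Hh$. Germs will play the role that cones play for polytopes in \cite{Auj}.

Let $\X$ be the hull of a model set with window $W$. For $v\in J$ and $z\in\Hh$, write $v_z$ for the pattern $v([-z,0])\in\X_z$. We have $v_z-\gamma=v_{z+\gamma^*}$, so $v$ is determined by the set
\[
W_v:=\{z\in\Hh\mid0\in v_z\}.
\]

\begin{lem}\label{lem:germs}
For $z,z'\in\Hh$ the following are equivalent:
\begin{itemize}
\item[(a)] there is $v\in J$ with $z\in W_v$ and $z'\notin W_v$;
\item[(b)] there are points $h$ arbitrarily close to $0$ with $z+h\in W$ and $z'+h\notin W$.
\end{itemize}
Consequently $J$ is finite if and only if $W$ has finitely many germs.
\end{lem}

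\begin{proof}
We use the following remark twice. If a net of patterns and its limit are all contained in one uniformly discrete set $\Pp(C)$, then the net eventually agrees with its limit on each ball.

Assume (b). Since $W$ is the closure of its interior and $\Gamma^*$ is dense, there are $\gamma_n\in\Gamma$ with $\gamma_n^*\to0$, $z+\gamma_n^*\in W^\circ$ and $z'+\gamma_n^*\notin W$. Let $p$ be a cluster point of $(\gamma_n)$ in $E$. Then $\pi^*(p)=0$. By Theorem \ref{theo:param} and the remark, $0\in px$ for all $x\in\X_z$, and $0\notin px'$ for all $x'\in\X_{z'}$. For $u\in J$, the element $v:=pu$ of $I$ maps each fiber to a single point of that fiber. It is therefore idempotent, and it satisfies (a).

Assume (a). The pair $(v_z,v_{z'})$ has a minimal orbit closure. Choose $h_0$ such that $z+h_0$ and $z'+h_0$ are both nonsingular. Looking at images in $K^2$, we see that this orbit closure contains the pair $(\Pp(W-z-h_0),\Pp(W-z'-h_0))$. By minimality, translates of the latter pair by suitable vectors $t_n$ converge to $(v_z,v_{z'})$.

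Then $[-h_0,t_n]\to0$ in $K$, so there are $\gamma_n\in\Gamma$ with $t_n-\gamma_n\to0$ and $h_n:=h_0+\gamma_n^*\to0$. It follows that $\Pp(W-z-h_n)\to v_z$ and $\Pp(W-z'-h_n)\to v_{z'}$. By the remark, $z+h_n\in W$ and $z'+h_n\notin W$ for large $n$. This is (b).

Thus two points have the same germ exactly when they belong to the same sets $W_v$. If $J$ is finite, there are at most $2^{|J|}$ germs. If there are $m$ germs, there are at most $2^m$ sets $W_v$, and so $|J|\leqslant2^m$.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{theo:main}
Let $\Lambda$ be a repetitive pattern of $\R^d$, and let $E$ be the Ellis semigroup of its hull. The following are equivalent:
\begin{itemize}
\item[(1)] $E$ contains no infinite set of pairwise noncommuting elements;
\item[(2)] $E$ is a finite union of commutative subsemigroups;
\item[(3)] $E$ is isomorphic to a subsemigroup of the product of an Abelian group with a finite semigroup;
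\item[(4)] $\Lambda$ is a model set whose window has finitely many germs.
\end{itemize}
When these conditions hold, the hull is tame and $\Lambda$ is a regular model set.
\end{theo}

\begin{proof}
$(4)\Rightarrow(3)$. The hull is almost automorphic, and $J$ is finite by Lemma \ref{lem:germs}. For $p\in E$ and $v\in J$, let $\sigma_p(v)$ be the unique $u\in J$ with $pv\in uI$. Then
\[
p\bigl(v(k)\bigr)=\sigma_p(v)\bigl(k+\pi^*(p)\bigr)\qquad\text{for all }k\in K.
\]
By (\ref{fiber}), this formula determines $p$ on all of $\X$. It also shows that $\sigma_{pq}=\sigma_p\sigma_q$. Hence $p\mapsto(\pi^*(p),\sigma_p)$ is an injective morphism from $E$ into the product of $K$ with the finite semigroup of self-maps of $J$.

$(3)\Rightarrow(2)\Rightarrow(1)$. A finite semigroup is the union of its cyclic subsemigroups, which gives (2). The pigeonhole principle then gives (1).

$(1)\Rightarrow(4)$. For $u,v\in J$ we have $uv=u$ and $vu=v$. So distinct elements of $J$ do not commute, and $J$ is finite. Fix $u\in J$ and consider the group $G:=uI$. By a theorem of B.~H.~Neumann \cite{Neu}, a group with no infinite set of pairwise noncommuting elements has a center of finite index. This applies to $G$.

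The group $G$ acts on $u\X$. The action is faithful because $p=pu$ for $p\in G$, and it is transitive because $Ix=\X$ for every $x$. A central element that fixes one point therefore fixes all points, so the center acts freely. Thus the center has cardinality at most $2^{\aleph_0}$, and the same holds for $G$ and for $I$.

Every point of $\X$ is fixed by some $v\in J$. Hence each $p\in E$ is determined by the finite family $(pv)_{v\in J}$ of elements of $I$. It follows that $E$ has cardinality at most $2^{\aleph_0}$, and the hull is tame by Theorem \ref{theo:tame}.

By Theorem \ref{theo:regular} the hull is almost automorphic, and by (\ref{fiber}) its fibers are finite. Theorem \ref{theo:countable} now shows that $\Lambda$ is a regular model set. Its window has finitely many germs by Lemma \ref{lem:germs}.
\end{proof}

\section{Euclidean windows and examples}

\subsection{The shape of the window}

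A finite union of polytopes has finitely many germs. In a Euclidean internal space, the converse holds in the following sense.

\begin{prop}\label{prop:flat}
Let $W\subset\R^n$ be a window with finitely many germs. Then $\partial W$ is covered by countably many hyperplanes, in finitely many directions. Near each point of a dense open subset of $\partial W$, the window coincides with a half-space. If $W$ is convex, then it is a polytope.
\end{prop}

\begin{proof}
Let $z_0\in\partial W$ and $A:=W-z_0$. Let $V$ be the set of vectors $v$ such that, in some ball about $0$, the indicator function of $A$ is constant along the segments parallel to $v$. This is a linear subspace, and it is proper because $0\in\partial A$.

For $r>0$, let $Z_r$ be the set of $z$ such that $W-z$ coincides with $A$ on the ball of radius $r$. We claim that sufficiently close points of $Z_r$ differ by an element of $V$. Otherwise there are differences $h_j\to0$ outside $V$, and $A$ is invariant under all $h_j$ within a fixed ball. In a smaller ball it is invariant under the nonzero components of the $h_j$ orthogonal to $V$. Let $v$ be a limit of the directions of these components. Taking multiples and using that $A$ is closed, we find $v\in V$. This is impossible, since $v$ is a unit vector orthogonal to $V$.

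So $Z_r$ is covered by finitely many translates of $V$. Letting $r=1,\frac12,\frac13,\dots$ and running through the germs gives the first statement.

By Baire's theorem, the points near which $\partial W$ lies in a single hyperplane form a dense open subset of $\partial W$. In a small ball about such a point, each of the two open half-balls is either inside or outside $W$. Exactly one is inside, because $W$ is the closure of its interior. Finally, a convex $W$ is the intersection of its supporting half-spaces at these points, and they have finitely many normals.
\end{proof}

\subsection{Examples and a remaining question}

The octagonal window of the Ammann--Beenker pattern has $18$ germs: the interior, the exterior, eight edges and eight vertices. Its Ellis semigroup, computed in \cite{Auj}, has the form (3) of Theorem \ref{theo:main}. The theorem shows that any repetitive pattern whose Ellis semigroup is abstractly isomorphic to this one is a regular model set.

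If the octagon is replaced by a disc, there are infinitely many germs, and the Ellis semigroup contains an infinite noncommuting family. Theorem \ref{theo:conjugacy} still applies, so every repetitive pattern conjugate to this one is a regular model set.

The window $\{0\}\cup\bigcup_{j\geqslant0}[2^{-2j-1},2^{-2j}]\subset\R$ has five germs. So condition (4) of Theorem \ref{theo:main} cannot be replaced by the requirement that the window be a finite union of polytopes.

Tame systems can have uncountable fibers \cite{FKY}, and we do not know whether Theorem \ref{theo:countable} holds for them. By Theorem \ref{theo:criterion}, a tame repetitive pattern that is not a model set would have a widely recurrent singular pair. Such a pair is a recurrent point of a tame system that is not uniformly recurrent. Compare the question of Le, Pavlov and Schlortt \cite{LPS} on recurrent null sequences.

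\end{document}
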